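\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\OPT}{{\mathsf{OPT}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calP}{{\mathcal{P}}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{A Short Proof for Online Food Delivery on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online food delivery problem, $k$ vehicles carry orders from one restaurant to customers who appear over time, and the objective is the maximum flow time. Guo, Li, Luo and Zhang proved that on tree metrics, with vehicles of unlimited capacity, the problem has an efficient $O(1)$-competitive algorithm.

We give a short, self-contained proof of their theorem. We show that the nearest-neighbor rule they use to batch requests for one vehicle works for every $k$, provided that long tours are cut at points close to the restaurant. The analysis is a single count, showing that the algorithm crosses each edge no more often than the optimum does. It needs no auxiliary cost functions, no dynamic program and no separate treatment of $k=1$.
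\end{abstract}

\section{Introduction}
A restaurant that delivers its own food must keep deciding which orders should travel together. Combining orders saves driving, but it makes the earlier customers wait. Guo, Li, Luo and Zhang~\cite{GLLZ} modeled this as the \emph{Online Food Delivery Problem} (online FDP). There are $k$ unit-speed vehicles based at a depot $o$ of a metric space, and requests for delivery arrive online. A vehicle can deliver an order only if it left the depot after the order was placed. The \emph{flow time} of a request is the time from its arrival to its delivery, and we want the largest flow time to be small.

The difficulty of this objective is that waste accumulates. If an algorithm keeps driving slightly more than the optimum, its queue can grow without bound. For this reason no constant competitive ratio is possible on general metrics, or on trees when capacities are finite~\cite{GLLZ}. The main theorem of~\cite{GLLZ} is that the remaining case, trees with unlimited capacity, does admit a constant ratio.

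\subsection{Our Results}
We give a simpler proof of that theorem, in the following explicit form.

\begin{theorem}[Main Result; cf.\ {\cite[Theorem 1.2]{GLLZ}}]\label{thm:main}
Uncapacitated FDP on trees, with any number $k\ge1$ of vehicles, has a deterministic polynomial-time $180$-competitive online algorithm.
\end{theorem}

The algorithm is not told the optimum and uses no speed augmentation. The proof relies on no outside result. We have not tried to optimize the constant.

\subsection{An Overview of Techniques}
We keep the outline of~\cite{GLLZ}. Given an upper bound $F$ on the optimum, requests are sorted by arrival time into blocks of length $F$. Each even block is divided between its two odd neighbors, which gives \emph{bundles}. Bundles are broken into \emph{groups} with tours of length $O(F)$, and the groups are dispatched first-in-first-out (FIFO). What has to be shown is that, over any period, the groups need no more driving than the optimum does over a slightly longer period.

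For $k=1$, Guo et al.\ divide an even block so as to minimize the total tour length, and observe that this amounts to sending each request to the nearer neighbor. For general $k$ they minimize a different objective, built from rounded and conditional edge costs, by a pseudo-polynomial dynamic program followed by rounding. Each case is analyzed by a family of set-function inequalities and a telescoping sum. Groups are then formed on a binary refinement of the tree. We replace all of this with two observations about a fixed edge $e$.

\begin{itemize}
\item Under the nearest-neighbor rule, the bundles that need $e$ contain requests below $e$ whose arrival times are pairwise more than $F$ apart. So each such bundle has its own optimal trip through $e$, which pays for its first group.
\item We cut the tour of a bundle once in every stretch of length $8F$, at the point nearest to the depot. A cut can then fall below $e$ only if its whole stretch does. The optimum needs further trips to cover that stretch, and these pay for the additional group.
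\end{itemize}

The blocks and bundles, the nearest-neighbor rule, the idea of bounding the optimum edge by edge, and the use of FIFO and doubling all come from~\cite{GLLZ}. Our contribution is the cutting rule and the charging argument, which make the nearest-neighbor rule sufficient for all $k$.

\subsection{Other Related Works}
\noindent{\bfseries Food Delivery}\ \ The results of~\cite{GLLZ} also appeared in conference and journal form; our comparison is with the arXiv version. We know of no other proof of the theorem for trees. Stars are studied in~\cite{GLTZ}. With one vehicle they are closely related to broadcast scheduling, where FIFO has a constant competitive ratio~\cite{CEGK,CIM}.\medskip

\noindent{\bfseries Vehicle Routing}\ \ Cutting one long tour into short ones is a classical technique~\cite{FHK,HR}, and so is counting the vehicles that must cross each edge of a tree~\cite{HK}. Cuts at regular intervals increase the total length by a constant factor, which we cannot afford. This is why we choose the position of each cut.\medskip

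\noindent{\bfseries Flow-Time Scheduling}\ \ Our last step is the standard busy-period analysis of FIFO on identical machines~\cite{BCM,Mas}. We include it for completeness.

\subsection{Organization}
Section~\ref{sec:prelim} defines the problem. Section~\ref{sec:tree} describes and analyzes the algorithm for a given bound $F$. Appendix~\ref{app:guess} removes the need to know $F$ and checks the running time.

\section{Preliminary}\label{sec:prelim}
We are given $k$ and a tree $T=(V,E)$ with positive edge lengths, rooted at the depot $o$. Let $d$ be its metric. We regard edges as line segments, so that $d$ is also defined at their interior points. A request $\rho$ has an arrival time $r_\rho\ge0$ and a location $v_\rho\in V\setminus\{o\}$; an order for the depot itself needs no delivery.

A \emph{trip} consists of a starting time, a closed walk from $o$, and a set of requests that lie on the walk and have arrived by the starting time. It serves each of these requests at its first visit to the location.\footnote{In~\cite{GLLZ} a trip does not pass through $o$ on its way. A walk that does is just a sequence of such trips, so the two models agree.} A solution gives each vehicle a sequence of non-overlapping trips so that every request is served once. An online algorithm learns of $\rho$ at time $r_\rho$ and cannot alter a trip once it has started. We write $R$ for the set of requests and $\OPT$ for the optimum maximum flow time. Note that $d(o,v_\rho)\le\OPT$ for all $\rho$, and that deleting requests cannot increase the optimum.\medskip

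\noindent{\bf Notations for Trees}\ \ Let $T_v$ be the subtree rooted at a vertex $v$. A request is \emph{below} $v$ if its location is in $T_v$, and a set of requests is \emph{present at} $v$ if one of its members is below $v$. For a set $X$ of requests, $T[X]$ is the smallest subtree containing $o$ and their locations, and $w_v(X)$ is the total length of the edges of $T[X]$ inside $T_v$. The \emph{tour} of $X$ is a depth-first traversal of $T[X]$. It is a shortest closed walk from $o$ that visits $X$. It crosses the edge above $v\ne o$ twice if $X$ is present at $v$, and not at all otherwise.\medskip

\noindent{\bf Guessing the Optimum}\ \ Section~\ref{sec:tree} gives an online algorithm $\calA_F$ with a parameter $F>0$ and the following guarantee. Theorem~\ref{thm:main} follows from it by doubling, as shown in Appendix~\ref{app:guess}.

\begin{theorem}\label{thm:known}
If $F\ge\OPT$, then under $\calA_F$ the trip serving each request $\rho$ is back at the depot by time $r_\rho+45F$.
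\end{theorem}

\section{Online Uncapacitated FDP on Tree Metrics}\label{sec:tree}

\subsection{Description of the Algorithm}
The $i$-th \emph{block} is $R_i=\{\rho\in R:(i-1)F\le r_\rho<iF\}$. Algorithm $\calA_F$ has three steps.

\begin{enumerate}
\item \textbf{Bundles.} For every odd $i\ge1$ there is a bundle $B_i$, which contains $R_i$. For even $j$, each $\rho\in R_j$ walks from $v_\rho$ toward $o$. It stops at the first vertex (possibly $v_\rho$) at which $R_{j-1}$ or $R_{j+1}$ is present, or at $o$ if there is none. It joins $B_{j-1}$ if $R_{j-1}$ is present at that vertex, and $B_{j+1}$ otherwise.

\item \textbf{Groups.} Mark off consecutive \emph{stretches} of length $8F$ along the tour of $B_i$, leaving a remainder shorter than $8F$. In each stretch, cut the tour at a point nearest to $o$. Assign each request of $B_i$ to one of the resulting pieces that visits it. The nonempty sets obtained in this way, one per piece, are the groups of $B_i$.

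\item \textbf{Dispatching.} At time $(i+2)F$, \emph{release} the groups of $B_i$ into a FIFO queue. Whenever a vehicle is idle and the queue is nonempty, the vehicle takes the first group and drives its tour.
\end{enumerate}

We have $B_i\subseteq R_{i-1}\cup R_i\cup R_{i+1}$. Moreover, $B_i$ is determined by the blocks up to $R_{i+2}$, all of which are known at time $(i+2)F$. So the algorithm is online. For the rest of this section we assume $F\ge\OPT$.

\subsection{Properties of Bundles and Groups}
We need one lemma for each of the first two steps.

\begin{lemma}\label{lem:witness}
Fix a vertex $v$. In every bundle present at $v$ we can choose a request below $v$, called its \emph{witness}, so that any two witnesses arrive more than $F$ apart.
\end{lemma}
\begin{proof}
Let $B_i$ be present at $v$. If $R_i$ is present at $v$, take the witness from $R_i$. Otherwise take any $\rho\in B_i$ below $v$. It belongs to an even block $R_j$, with $j=i\pm1$.

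In the second case, neither $R_{j-1}$ nor $R_{j+1}$ is present at $v$. Indeed, if one of them were, $\rho$ would stop inside $T_v$ and join the bundle of an odd block present there, whereas $R_i$ is not present at $v$. It follows that all requests of $R_j$ below $v$ walk up to $v$, stop at the same vertex, and join $B_i$. So $R_j$ supplies no other witness, and its two neighbors supply none.

Hence the witnesses come from distinct blocks, no two of which are consecutive.
\end{proof}

\begin{lemma}\label{lem:cut}
The tour of every group has length at most $18F$. For every $v\ne o$, at most $1+\floor{w_v(B_i)/(4F)}$ groups of $B_i$ are present at $v$.
\end{lemma}
\begin{proof}
A piece has length at most $16F$. To visit its group, we can go from $o$ to the first request of the group on the piece, follow the piece to the last one, and return. This takes at most $F+16F+F$.

For the second claim, assume $B_i$ is present at $v$. The part of its tour that lies in $T_v$ is one interval $I$, of length $2w_v(B_i)$. Just before and just after $I$ the tour is on the edge above $v$, strictly nearer to $o$ than any point of $T_v$. So a stretch has its cut in $I$ only if it is entirely contained in $I$. Thus $I$ contains at most $\floor{2w_v(B_i)/(8F)}$ cuts, and the number of pieces meeting $I$ is at most one more than this.
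\end{proof}

\subsection{Upper Bound on the Total Length of Groups}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:load}
For odd $a\le b$, the tours of all groups of $B_a,B_{a+2},\dots,B_b$ have total length at most $k(b-a+5)F$.
\end{lemma}
\begin{proof}
Delete from an optimum solution all requests outside these bundles. Drop the trips that become empty, and let every other trip return straight to $o$ after its last delivery. Call the resulting set of trips $\calP$. The remaining requests arrive in $[(a-2)F,(b+1)F)$ and are served within time $F$, and a return to $o$ takes at most $F$. So all trips of $\calP$ run within $[(a-2)F,(b+3)F]$, and their total length is at most $k(b-a+5)F$.

Fix $v\ne o$, and let $\calP_v$ be the set of trips in $\calP$ that serve a request below $v$. Each of them crosses the edge above $v$ at least twice. It is therefore enough to prove that
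\begin{equation}\label{eq:edge}
\text{at most $|\calP_v|$ groups of $B_a,B_{a+2},\dots,B_b$ are present at $v$.}
\end{equation}

A trip of $\calP$ starts after all its requests have arrived, and serves each within $F$ of its arrival. This has two consequences.
\begin{enumerate}
\item[(i)] Its requests arrive at most $F$ apart. So they lie in two consecutive blocks, and hence in two consecutive bundles.
\item[(ii)] It makes all its deliveries within time $F$ of its start.
\end{enumerate}

Let $J$ be the set of odd $i\in[a,b]$ such that $B_i$ is present at $v$. For $i\in J$, let $P_i\in\calP_v$ be the trip that serves the witness of $B_i$. By Lemma~\ref{lem:witness} and (i), these $|J|$ trips are distinct. Call the other trips of $\calP_v$ \emph{spare}, and let $z_i$ be the number of spare trips that serve a request of $B_i$. By (i), a spare trip is counted for at most two bundles, so
\begin{equation}\label{eq:spare}
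\sum_{i\in J}z_i\le2\,(|\calP_v|-|J|).
\end{equation}

Again by (i), the only non-spare trips that can serve requests of $B_i$ are $P_{i-2}$, $P_i$ and $P_{i+2}$. So the requests of $B_i$ below $v$ are served by at most $z_i+3$ trips. Before their last deliveries, these trips together cover every edge of $T[B_i]$ inside $T_v$. Each covers a length less than $F$ there, by (ii) and because it must first reach $v$. Hence $w_v(B_i)<(z_i+3)F$. By Lemma~\ref{lem:cut}, the number of groups of $B_i$ present at $v$ is at most
\[
1+\floor{\frac{z_i+2}{4}}\le1+\frac{z_i}{2},
\]
where the inequality holds since the floor is $0$ for $z_i\le1$, and $z_i+2\le 2z_i$ for $z_i\ge2$. Summing over $i\in J$ and using~\eqref{eq:spare} gives at most $|J|+(|\calP_v|-|J|)=|\calP_v|$ groups, which proves~\eqref{eq:edge}.
\end{proof}

Since the groups of $B_i$ are released at time $(i+2)F$, we can restate the lemma as follows.

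\begin{coro}\label{coro:load}
The tours of the groups released in any interval $[t,t']$ have total length at most $k(t'-t+5F)$.
\end{coro}

\subsection{Dispatching Groups in FIFO Order}
\begin{proof}[Proof of Theorem~\ref{thm:known}]
Consider a group that is released at time $r$ and starts at time $s$. We claim that $s\le r+23F$. Assume $s>r$, and let $t\ge0$ be the earliest time such that all vehicles are busy throughout $[t,s)$. Then $t\le r$, because the group waits during $[r,s)$.

Either $t=0$ or some vehicle is idle just before $t$. So every group released before $t$ has started before $t$. By Lemma~\ref{lem:cut}, such groups occupy each vehicle for at most $18F$ after $t$. By the FIFO order, every other group driven during $[t,s)$ was released in $[t,r]$. Corollary~\ref{coro:load} now gives
\[
k(s-t)\le18kF+k(r-t+5F),
\]
which is the claim.

A request of $B_i$ arrives no earlier than $(i-2)F$, so its group is released at most $4F$ after its arrival. The group waits at most $23F$, and its tour takes at most $18F$. The total is $45F$.
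\end{proof}

\begin{thebibliography}{GLLZ21}
\bibitem[BCM98]{BCM} M.~A. Bender, S.~Chakrabarti and S.~Muthukrishnan. Flow and stretch metrics for scheduling continuous job streams. In \emph{SODA}, 1998.

\bibitem[CEGK11]{CEGK} J.~Chang, T.~Erlebach, R.~Gailis and S.~Khuller. Broadcast scheduling: algorithms and complexity. \emph{ACM Transactions on Algorithms}, 2011.

\bibitem[CIM09]{CIM} C.~Chekuri, S.~Im and B.~Moseley. Minimizing maximum response time and delay factor in broadcast scheduling. In \emph{ESA}, 2009.

\bibitem[FHK78]{FHK} G.~N. Frederickson, M.~S. Hecht and C.~E. Kim. Approximation algorithms for some routing problems. \emph{SIAM Journal on Computing}, 1978.

\bibitem[GLLZ21]{GLLZ} X.~Guo, S.~Li, K.~Luo and Y.~Zhang. Online food delivery to minimize maximum flow time. arXiv:2110.15772, 2021. Published as \emph{Minimizing the maximum flow time in the online food delivery problem} in ISAAC 2022 and in \emph{Algorithmica}.

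\bibitem[GLTZ22]{GLTZ} X.~Guo, K.~Luo, Z.~G. Tang and Y.~Zhang. The online food delivery problem on stars. \emph{Theoretical Computer Science}, 2022.

\bibitem[HK98]{HK} S.~Hamaguchi and N.~Katoh. A capacitated vehicle routing problem on a tree. In \emph{ISAAC}, 1998.

\bibitem[HR85]{HR} M.~Haimovich and A.~H.~G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Mathematics of Operations Research}, 1985.

\bibitem[Mas04]{Mas} M.~Mastrolilli. Scheduling to minimize max flow time: off-line and on-line algorithms. \emph{International Journal of Foundations of Computer Science}, 2004.
\end{thebibliography}

\appendix
\section{Guessing $F$ Online: Proof of Theorem~\ref{thm:main}}\label{app:guess}
We use the standard doubling technique. Say that a set $X$ of requests \emph{fits} $F$ if all its locations are within distance $F$ of $o$ and, when $\calA_F$ is run on $X$ alone, the trip serving each $\rho\in X$ is back by time $r_\rho+45F$. By Theorem~\ref{thm:known}, every subset of $R$ fits every $F\ge\OPT$.

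The algorithm keeps a guess $F$, initially the distance from $o$ to the first request. It also keeps a set $X_F$ for each value of the guess, initially empty. When $\rho$ arrives, it doubles $F$ for as long as $X_F\cup\{\rho\}$ does not fit $F$, and then adds $\rho$ to $X_F$. Simultaneous arrivals are handled in any order. For each guess $F$, the vehicles carry out the schedule of $\calA_F$ on $X_F$, delayed by $45F$. This can be done online, since $\calA_F$ is online and the members of $X_F$ are known on arrival.\medskip

\noindent{\bf Feasibility}\ \ Each nonempty $X_F$ fits $F$, as this was checked when its last request was added. Let $t$ be the arrival time of that request. The delayed schedule for $F$ ends by time $t+90F$. Any later guess $F'$ is at least $2F$, and its requests arrive at time $t$ or later. So its delayed schedule starts no earlier than $t+45F'\ge t+90F$, and schedules for different guesses never overlap.\medskip

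\noindent{\bf Competitive Ratio}\ \ The first guess is at most $\OPT$, and a guess is doubled only when it is below $\OPT$. Thus every guess satisfies $F<2\,\OPT$. A request in $X_F$ has flow time at most $90F<180\,\OPT$.\medskip

\noindent{\bf Running Time}\ \ Serving the requests one at a time in order of arrival shows $\OPT\le2\sum_{\rho\in R} d(o,v_\rho)$. So the number of doublings is polynomial in the input size. We simulate $\calA_F$ only on requests within distance $F$ of $o$, and we skip empty blocks and bundles. The tour of a bundle $B$ then has length at most $2|B|F$, and hence at most $|B|/4$ stretches. Each of the three steps therefore takes polynomial time. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
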